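\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\KG}{\mathsf{K}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
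\newcommand{\reg}{\mathrm{reg}}
\newcommand{\hreg}{\mathfrak{h}_\Delta^{\reg}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sim}{Sim}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ST}{ST}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Fusion-stable stability conditions by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setlength\parindent{0em}
\setlength{\parskip}{5pt}

\begin{abstract}
Suppose that a fusion category $\mathcal G$ acts on a triangulated category $\mathcal D$. We give a short proof of the deformation theorem for $\mathcal G$-stable stability conditions, due to Qiu--Zhang and Dell--Heng--Licata. It consists of one inequality for a truncated mass, which averaging over the fusion ring turns into an equality.

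As an application, we reprove the Qiu--Zhang realization of the universal cover of a finite Coxeter arrangement complement as a space of fusion-stable stability conditions. We contract this space directly, so Deligne's $K(\pi,1)$-theorem comes out as a corollary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Bridgeland's deformation theorem \cite{B1} makes the set $\Stab(\cD)$ of stability conditions on a triangulated category $\cD$ into a complex manifold. If a finite group acts on $\cD$, the invariant stability conditions form a closed submanifold \cite{MMS}. The reason is that a stability condition with invariant central charge can be compared with its translates, and nearby stability conditions with the same central charge coincide.

A fusion category $\cG$ acts by functors that need not be invertible, so there are no translates to compare with. Heng \cite{He} introduced the appropriate notion of $\cG$-stable (or $\cG$-equivariant) stability condition. The deformation theorem for these was proved by Qiu--Zhang \cite[\S4.3]{QZ} and independently by Dell--Heng--Licata \cite{DHL}, who also showed that the submanifold is closed.

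The difficulty is to see that $\cG$ still preserves semistable objects after a deformation. For abelian categories, \cite[Prop.~3.3.4]{He} and \cite[Prop.~3.14]{DHL} argue by contradiction: they choose a destabilizing subobject of maximal phase, move it across an adjunction, and destabilize the result a second time. Qiu--Zhang carry this out with strict monomorphisms and skewed stability functions, inside the quasi-abelian categories from which Bridgeland builds the deformed slicing.

We replace this argument by a linear one. Let $h(E)$ be the imaginary part of the central charge of the zeroth cohomology of $E$. A long exact sequence gives
\[
   h(xE)\ \ge\ \operatorname{FPdim}(x)\, h(E)\qquad (x\in\cG),
\]
and the two sides have the same average over the fusion ring. So equality holds, and semistability is preserved. No adjunctions, quasi-abelian categories or estimates on central charges occur, and only the statement of Bridgeland's theorem is used. We obtain the following.

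\begin{description}
\item[Theorem~\ref{thm:main}] For any fusion action on $\cD$, the space $\Stab(\cD)^\cG$ is a closed complex submanifold of $\Stab(\cD)$, with the $\KG(\cG)$-linear central charges as local coordinates.
\item[Theorem~\ref{thm:app}] For a weighted folding $\Omega\to\Delta$ onto a finite Coxeter graph, $\Stab(\cD_2(\Omega))^\cG$ is contractible. It is the universal cover of $\hreg/W_\Delta$, with the braid group acting by spherical twists.
\end{description}

The first is the main theorem, and its proof is complete in Section~\ref{sec:main}. The second is the application given in \cite[\S5.2]{QZ}. The proof there uses the covering theorem of \cite{B2}, the faithfulness theorem of \cite{BT}, the injectivity theorem of \cite{Cr} and the cellular stratification of \cite{QW}. Ours uses none of the four. See \cite{HL} for the covering property in arbitrary Coxeter type and \cite{AW} for another route to asphericity in type ADE. The recent preprint \cite{OA} on the general $K(\pi,1)$-conjecture takes the finite case as an input.

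Several ingredients have earlier sources.
\begin{itemize}
\item The function $h$ measures a Harder--Narasimhan polygon. Such polygons are the basis of Bayer's proof of Bridgeland's theorem \cite{Ba}, which also varies the real part of the central charge separately. Inequalities for masses of truncations are studied in \cite{HR}.
\item The averaging step is the Perron--Frobenius principle that a subinvariant vector of an irreducible non-negative matrix is invariant.
\item Shrinking the phase spread of an object with no negative self-extensions is the idea by which Bapat--Deopurkar--Licata \cite{BDL} prove connectedness in type ADE. They use spherical twists, where we use a homotopy. For trivial $\cG$, Lemma~\ref{lem:sep} is known from $\tau$-tilting theory, cf.~\cite{Mi,AI}.
\end{itemize}

\section{Preliminaries}

\subsection{Stability structure}\

Categories are linear over an algebraically closed field $\Bbbk$. For a stability condition $\sigma=(Z,\cP)$ on $\cD$ and an interval $I$, the subcategory $\cP(I)$ consists of the objects whose Harder--Narasimhan (HN) factors have phases in $I$. It is closed under extensions. The heart of $\sigma$ is $\cP(0,1]$. We write $H^k$ for its cohomology functors, so that $H^k(E)[-k]$ collects the HN-factors of $E$ with phases in $(-k,-k+1]$.

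The extreme phases $\phi^\pm_\sigma(E)$ depend continuously on $\sigma$, and the balls for
\[
  \dist(\sigma,\tau)=\sup_{E\ne0}\max_{\pm}\,|\phi^\pm_\sigma(E)-\phi^\pm_\tau(E)|
\]
are open \cite[\S6]{B1}. To \emph{rotate} $\sigma$ is to add a constant to all phases and multiply $Z$ by the corresponding unit complex number.

As in \cite{QZ}, we impose the support property. The space of central charges is $V=\Hom_\ZZ(\KG(\cD),\CC)$; other conventions are covered by Remark~\ref{rem:conv}.

\begin{theorem}[{\cite[Thm.~1.2]{B1}, \cite{Ba}}]\label{thm:B}
The central charge map $\Stab(\cD)\to V$ is a local homeomorphism. It thereby makes $\Stab(\cD)$ a complex manifold.
\end{theorem}

\subsection{Fusion actions}\

An action of a fusion category $\cG$ on $\cD$ is an additive monoidal functor from $\cG$ to the exact endofunctors of $\cD$. We write $xE$ for the image of $E\in\cD$ under $x\in\cG$. Thus
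\[
   \one E\cong E,\qquad (x\oplus y)E\cong xE\oplus yE,\qquad (x\otimes y)E\cong x(yE).
\]
Let $d_x$ be the Frobenius--Perron dimension of $x$, and let $\CC_\cG$ be $\CC$ with $x$ acting as $d_x$. The simple objects of $\cG$ form a finite set $\Sim\cG$, which contains $\one$. By \cite[Prop.~3.3.6]{EGNO}, the ring $\KG(\cG)\otimes\RR$ has a \emph{regular element}
\begin{equation}\label{eq:R}
   R=\sum_{y\in\Sim\cG} r_y\,y,\qquad r_y>0,\qquad xR=Rx=d_xR\quad(x\in\cG).
\end{equation}
One may take $r_y=d_y$.

\section{Fusion-stable stability conditions}\label{sec:main}

\begin{definition}[\cite{He,QZ}]
A subcategory is \emph{$\cG$-stable} if every $x\in\cG$ maps it to itself. A stability condition $(Z,\cP)$ is \emph{$\cG$-stable} if every $\cP(\phi)$ is $\cG$-stable and $Z$ lies in
\[
  V^\cG=\Hom_{\KG(\cG)}(\KG(\cD),\CC_\cG)=\{Z\in V\mid Z(xE)=d_xZ(E)\text{ for all }x,E\}.
\]
These stability conditions form the subspace $\Stab(\cD)^\cG$.
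\end{definition}

\begin{lemma}\label{lem:key}
Let $\tau=(W,\cQ)$ be a stability condition with $W\in V^\cG$. If
\begin{equation}\label{eq:amp}
   x\cQ(\phi)\subset\cQ(\phi-1,\phi+1)\qquad\text{for all }x\in\cG,\ \phi\in\RR,
\end{equation}
then $\tau$ is $\cG$-stable.
\end{lemma}

\begin{proof}
The hypotheses are invariant under rotation, so it suffices to show that $xM\in\cQ(0)$ for $M\in\cQ(0)$. Put $h(E)=\Im W(H^0E)$. Recall that $\Im W\ge0$ on the heart $\cQ(0,1]$.

\emph{The inequality.} Let $E\in\cQ(-1,1)$, and take the triangle $E'\to E\to E''$ with $E'=H^0E$ and $E''\in\cQ(-1,0]$. By \eqref{eq:amp}, $xE'$ has cohomology only in degrees $-1,0,1$, so $\Im W(xE')\le h(xE')$. Also by \eqref{eq:amp}, $H^{-1}(xE'')=0$, so $H^0(xE')$ embeds in $H^0(xE)$. Hence
\begin{equation}\label{eq:ineq}
   d_x\,h(E)=\Im W(xE')\le h(xE')\le h(xE).
\end{equation}

\emph{The average.} The function $\lambda(x)=h(xM)$ is additive on direct sums, so it extends to a linear form on $\KG(\cG)\otimes\RR$. By \eqref{eq:R},
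\[
   \sum_{y\in\Sim\cG}r_y\big(\lambda(xy)-d_x\lambda(y)\big)=\lambda(xR)-d_x\lambda(R)=0 .
\]
Each summand is non-negative, by \eqref{eq:ineq} for $E=yM$, and is therefore zero. The summand $y=\one$ gives $h(xM)=d_xh(M)=0$. Thus $xM\in\cQ(-1,1)$ has no HN-factor of positive phase. Since $\Im W(xM)=d_x\Im W(M)=0$, it has none of negative phase either.
\end{proof}

\begin{theorem}\label{thm:main}
For any action of a fusion category $\cG$ on a triangulated category $\cD$, the subspace $\Stab(\cD)^\cG$ is open and closed in
\[
   Y=\{(W,\cQ)\in\Stab(\cD)\mid W\in V^\cG\}.
\]
Hence it is a closed complex submanifold of $\Stab(\cD)$, and the central charge in $\Hom_{\KG(\cG)}(\KG(\cD),\CC_\cG)$ is a local coordinate on it.
\end{theorem}

\begin{proof}
Let $\sigma=(Z,\cP)$ be $\cG$-stable, and let $\tau=(W,\cQ)\in Y$ satisfy $\dist(\sigma,\tau)<\frac12$. For $x\in\cG$ we have
\[
   x\cQ(\phi)\subset x\cP(\phi-\tfrac12,\phi+\tfrac12)\subset\cP(\phi-\tfrac12,\phi+\tfrac12)\subset\cQ(\phi-1,\phi+1),
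\]
so $\tau$ is $\cG$-stable by Lemma~\ref{lem:key}. This gives both openness and closedness in $Y$. As $V^\cG$ is a linear subspace of $V$, Theorem~\ref{thm:B} shows that $Y$ is a closed complex submanifold with local coordinate in $V^\cG$.
\end{proof}

\begin{remark}\label{rem:conv}
Lemma~\ref{lem:key} uses no finiteness condition on $\tau$. So the proof is unchanged in the other usual settings of Theorem~\ref{thm:B}, namely central charges factoring through a fixed lattice, or locally finite stability conditions with $\KG(\cD)$ of any rank. One replaces $V$ by the subspace on which the given component is modelled.
\end{remark}

\section{Application to finite Coxeter arrangements}

\subsection{Weighted folding}\label{sec:fold}\

Let $\Delta$ be a connected finite type Coxeter graph with labels $m_{\bi\bk}$, Coxeter group $W_\Delta$ and braid group $\Br_\Delta$. Let $\hreg$ be the complement of the reflection hyperplanes in the complexified reflection representation $\mathfrak h_\Delta$.

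\textbf{The foldings.} In \cite[\S3.2]{QZ} there are two kinds of folding $f\colon\Omega\to\Delta$, where $\Omega$ is a union of ADE diagrams. In both, no edge joins two vertices of the same fibre. We attach a weight $\delta_j>0$ to each vertex $j$ of $\Omega$.
\begin{itemize}
\item The map $f$ is the quotient by a cyclic group $G$ in one of the cases $A_{2n-1}\to C_n$, $D_{n+1}\to B_n$, $E_6\to F_4$, $D_4\to G_2$. Here $\cG=\mathsf{vec}^G$ and $\delta_j=1$.
\item The category $\cG$ is the Temperley--Lieb--Jones category $\mathsf{TLJ}_m$, where $m$ is the label of $\Delta$ exceeding $3$; it is $\mathsf{vec}$ if there is none. Here $\Omega_0=\Delta_0\times\Sim\cG$ and $\delta_{(\bi,y)}=d_y$. Over an edge $\bi\bk$, the vertex $(\bi,y)$ is joined to $(\bk,y)$ if the label is $3$. If the label is $m$, it is joined to $(\bk,y')$ for each simple summand $y'$ of $y\otimes[2]$, where $[2]$ is the self-dual generator, of dimension $2\cos(\pi/m)$.
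\end{itemize}
Write $j\sim l$ for adjacency in $\Omega$. For $f(l)=\bk\neq\bi$ we have
\begin{equation}\label{eq:c}
   \sum_{f(j)=\bi,\ j\sim l}\delta_j=c_{\bk\bi}\,\delta_l,\qquad\text{with}\quad c_{\bk\bi}c_{\bi\bk}=4\cos^2(\pi/m_{\bi\bk}).
\end{equation}
Indeed, $c_{\bk\bi}$ is a number of neighbours in the first case and is $2\cos(\pi/m_{\bi\bk})$ in the second.

\textbf{The category.} From now on $\cD=\cD_2(\Omega)$ is the 2-Calabi--Yau category of $\Omega$. It has a finite length heart $\cH_\Omega$ whose simples $S_j$, $j\in\Omega_0$, are spherical. The space $\Ext^1(S_j,S_l)$ is $\Bbbk$ if $j\sim l$ and zero otherwise. With the Euler form $\chi$, the group $\KG(\cD)$ is the root lattice of $\Omega$. So $\chi$ is even and positive definite, and the \emph{roots} are the finitely many classes with $\chi(\alpha,\alpha)=2$. For $E,F$ in any heart, duality gives
\begin{equation}\label{eq:chi}
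   \chi(E,F)=\dim\Hom(E,F)-\dim\Ext^1(E,F)+\dim\Hom(F,E).
\end{equation}
In particular, an object of a heart with non-zero class and endomorphism ring $\Bbbk$ has a root as its class.

The $\cG$-action of \cite[\S3.3]{QZ} satisfies $gS_j=S_{gj}$ in the first case and $yS_{(\bi,\one)}=S_{(\bi,y)}$ in the second. Thus $xS\in\add S$ for $S=\bigoplus_jS_j$, and $V^\cG$ consists of the charges
\[
   Z(S_j)=\delta_j\,z_{f(j)},\qquad z\in\CC^{\Delta_0}.
\]
Let $\Phi_j$ be the spherical twist along $S_j$, and put $\Phi_\bi=\prod_{f(j)=\bi}\Phi_j$. The $\Phi_j$ satisfy the braid relations of $\Omega$ \cite{ST}, and $b_\bi\mapsto\prod_{f(j)=\bi}b_j$ defines a homomorphism $\Br_\Delta\to\Br_\Omega$ (see \cite{Cr}; we do not use its injectivity). So $b_\bi\mapsto\Phi_\bi$ maps $\Br_\Delta$ onto the group $\ST(\Delta)$ generated by the $\Phi_\bi$.

\textbf{The hyperplanes.} Each $\Phi_j$ acts on $\KG(\cD)$ as the reflection in $[S_j]$. By \eqref{eq:c}, $\Phi_\bi$ acts on $V^\cG$ by
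\[
   \rho_\bi\colon\quad z_\bi\mapsto-z_\bi,\qquad z_\bk\mapsto z_\bk+c_{\bk\bi}z_\bi\quad(\bk\ne\bi).
\]
Since $\Delta$ is a tree, a positive rescaling of the coordinates makes $c$ symmetric. This identifies $V^\cG$ with $\mathfrak h_\Delta$, with fundamental chamber $C=\RR_{>0}^{\Delta_0}$.

The root hyperplanes of $\Omega$ cut out a $W_\Delta$-invariant family of hyperplanes in $V^\cG$. The family misses $C$, hence every chamber, and it contains the walls of $C$. So it is the reflection arrangement. If $V^\reg\subset V$ is the set of charges that vanish on no root, we conclude that
\begin{equation}\label{eq:reg}
   \hreg=V^\cG\cap V^\reg .
\end{equation}

\subsection{Covering and contraction}\

Write $X=\Stab(\cD)^\cG$, and let $\HH\subset\CC$ be the set of non-zero numbers with phase in $(0,1]$. Suppose that $\cA$ is a finite length heart with finitely many simples. The central charge then maps the set $U(\cA)$ of stability conditions with heart $\cA$ homeomorphically onto $\HH^{\Sim\cA}$ \cite[\S5]{B3}. Its subset $U^\circ(\cA)$, where all simples lie in $\cP(0,1)$, is open in $\Stab(\cD)$.

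\begin{lemma}\label{lem:cover}
Every $\sigma\in\Stab(\cD)$ has a finite length heart with finitely many simples. The central charge is a covering map $X\to\hreg$, and $X$ contains $U^\circ(\cH_\Omega)\cap Y$.
\end{lemma}

\begin{proof}
Let $\sigma=(Z,\cP)$ have heart $\cA$. Each object of $\cA$ is filtered by stable objects, whose classes are roots. So $Z(\cA)$ lies in the monoid generated by finitely many vectors of $\HH$. Some real linear form on $\CC$ is at least $1$ on these vectors, and it bounds the length of filtrations in $\cA$. Thus $\cA$ has finite length.

The classes of the simples of $\cA$ form a basis of $\KG(\cD)$. They are roots, with pairwise non-positive products by \eqref{eq:chi}. If $\beta,\gamma\neq0$ are non-negative combinations of disjoint sets of them, then $\chi(\beta-\gamma,\beta-\gamma)\ge4$. Hence every root is, up to sign, the class of an object of $\cA$. It follows that $Z\in V^\reg$, and that the real forms positive on $\Sim\cA$ make up a Weyl chamber of $\Omega$.

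Therefore the preimage in $\Stab(\cD)$ of a tube $\{Z\mid\Im Z\text{ lies in a given chamber}\}$ is a disjoint union of open sets $U^\circ(\cA)$, each mapped homeomorphically onto the tube. The rotations of these tubes cover $V^\reg$, so $\Stab(\cD)\to V^\reg$ is a covering. By \eqref{eq:reg} and Theorem~\ref{thm:main}, so is $X\to\hreg$.

Finally, $U^\circ(\cH_\Omega)\cap Y\cong\{z\mid\Im z\in C\}$ is connected. It meets $X$ at the point $\sigma_0$ with all $z_\bi=\sqrt{-1}$, for which $\cP(\frac12)=\cH_\Omega$. So it lies in $X$.
\end{proof}

\begin{lemma}\label{lem:sep}
Let $\cA$ be the heart of some $\sigma\in X$. Let $\cT,\cF\subset\cA$ be $\cG$-stable additive subcategories, closed under quotients and under subobjects respectively, with $\Hom(\cT,\cF)=0$. Then some real-valued $u\in V^\cG$ is negative on $\cT\setminus0$ and positive on $\cF\setminus0$.
\end{lemma}

\begin{proof}
First, if $E\in\cT$ and $F\in\cF$ have the same class, then both are zero. Otherwise take a counterexample of minimal length. As $\chi(E,F)=\chi(E,E)>0$, formula \eqref{eq:chi} gives a non-zero $g\colon F\to E$. The shorter objects $\coker g\in\cT$ and $\ker g\in\cF$ have the same class, so they vanish. Then $g^{-1}$ contradicts $\Hom(E,F)=0$.

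Next, a non-zero non-invertible endomorphism $g$ of $E$ gives
\[
   [E]=[\im g]+[\coker g]=[\ker g]+[\im g].
\]
By induction on length, the class of any object of $\cT$ is a sum of roots represented in $\cT$, and likewise for $\cF$. By the first paragraph, these two finite sets of roots span rational cones that meet only at $0$. Both cones lie in the pointed cone spanned by $\Sim\cA$. So a real linear form $u_0$ is negative on $\cT\setminus0$ and positive on $\cF\setminus0$. The average $u(E)=\sum_y r_y\,u_0(yE)$ has the same signs, and it lies in $V^\cG$ by \eqref{eq:R}.
\end{proof}

\begin{theorem}\label{thm:app}
For each folding of \S\ref{sec:fold}, the space $X=\Stab(\cD_2(\Omega))^\cG$ is contractible, and the central charge makes it the universal cover of $\hreg/W_\Delta$. The map $b_\bi\mapsto\Phi_\bi$ is an isomorphism $\Br_\Delta\cong\ST(\Delta)$, and it identifies the deck action with the action of spherical twists.
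\end{theorem}

\begin{proof}
\emph{Contractibility.} Consider the open sets $X_n=\{(Z,\cP)\in X\mid S\in\cP(0,n)\}$. The set $X_1=U^\circ(\cH_\Omega)\cap Y$ is convex in the coordinates $z$, and every compact subset of $X$ can be rotated into some $X_n$. So it suffices to prove the following for $n\ge1$.
\begin{itemize}
\item[($\star$)] The inclusion $X_{n+1}\to X$ is homotopic to a map into $X_n$.
\end{itemize}
Indeed, every map from a sphere to the manifold $X$ is then null-homotopic.

For $\sigma=(Z,\cP)\in X_{n+1}$ and a real-valued $u\in V^\cG$, consider the segment
\[
   Z_t=(1-t)\Re Z+tu+\sqrt{-1}\,\Im Z,\qquad 0\le t\le1 .
\]
Call $u$ \emph{admissible} for $\sigma$ if the segment lies in $\hreg$ and its lift starting at $\sigma$ ends at a point $(Z_1,\cQ)$ with $S\in\cQ(\frac12,n+\frac12)$. By Lemma~\ref{lem:cover}, this is an open condition on $(\sigma,u)$.

Let $\cA$ be the heart of $\sigma$. If the segment lies in $\hreg$, then $u<0$ on $\cP(1)\setminus0$, because stable objects have roots as classes. Conversely, if $u<0$ on $\cP(1)\setminus0$, then each $Z_t$ maps $\Sim\cA$ into $\HH$. The segment then lies in $\hreg$ and lifts inside $U(\cA)$.

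The $\cA$-cohomology of $S$ lies in degrees $-n,\dots,0$. Put $B=H^0(S)$ and $T=H^{-n}(S)$. The condition at the endpoint says that $B\in\cQ(\frac12,1]$ and $T\in\cQ(0,\frac12)$. Hence $u$ is admissible exactly when
\begin{itemize}
\item $u$ is negative on $\cP(1)\setminus0$ and on the non-zero quotients of $B$, and
\item $u$ is positive on the non-zero subobjects of $T$.
\end{itemize}
So the admissible $u$ form a convex set.

This set is not empty. We have $\Hom(B,T)=\Hom(S,S[-n])=0$, and $\Hom(\cP(1),T)=0$ because $T\in\cP(0,1)$. Since $xS\in\add S$ and $\cA$ is $\cG$-stable, $\add B$ and $\add T$ are $\cG$-stable. Now apply Lemma~\ref{lem:sep}, taking for $\cT$ the quotients of the objects $B^{\oplus p}\oplus E$ with $E\in\cP(1)$, and for $\cF$ the subobjects of the objects $T^{\oplus p}$.

A partition of unity therefore gives an admissible $u(\sigma)$ depending continuously on $\sigma\in X_{n+1}$. Lift the corresponding segments, and then rotate to lower all phases by $\frac12$. This proves ($\star$). As $W_\Delta$ acts freely on $\hreg$, it follows that $X$ is the universal cover of $\hreg/W_\Delta$.

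\emph{The braid action.} Let $Z_0$ be the central charge of $\sigma_0$. By Brieskorn's theorem \cite{Bri}, $\pi_1(\hreg/W_\Delta)=\Br_\Delta$. The generator $b_\bi$ is represented by a path from $Z_0$ to $\rho_\bi Z_0$ whose imaginary part is a straight segment from $C$ to $\rho_\bi C$, and which has $z_\bi<0$ when it crosses the wall. Lift this path starting at $\sigma_0$.

At the crossing the heart is $\cH_\Omega$, and $\cP(1)$ is generated by the $S_j$ with $f(j)=\bi$. For such $j$ we have $\Phi_\bi S_j=S_j[-1]\in\cP(0)$. If $f(l)\ne\bi$, then $\Phi_\bi S_l$ is an iterated extension of $S_l$ and some of these $S_j$, and
\[
   \Hom(S_j,\Phi_\bi S_l)=\Hom(S_j[1],S_l)=0 .
\]
So $\Phi_\bi S_l\in\cP(0,1)$, which is an open condition.

Fix a small $\epsilon>0$. Near the crossing $\cP(\epsilon,1+\epsilon]=\cH_\Omega$, so the $S_j$ remain stable. Just after the crossing $\Im z_\bi<0$, so $S_j[-1]$ also lies in $\cP(0,1)$. Thus the lift enters the sheet $U^\circ(\Phi_\bi\cH_\Omega)$ and ends at $\Phi_\bi\sigma_0$.

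In particular $\Phi_\bi\sigma_0\in X$. Now $\Phi_\bi$ preserves $Y$, and $X$ is a connected component of $Y$, so $\Phi_\bi$ preserves $X$. It covers $\rho_\bi$, and is therefore the deck transformation given by $b_\bi$. The isomorphism from $\Br_\Delta$ to the deck group thus factors through the surjection $\Br_\Delta\to\ST(\Delta)$, which must then be an isomorphism.
\end{proof}

Since $X$ is connected, it is also the $\cG$-stable part of the principal component of $\Stab(\cD)$, which is the space considered in \cite{QZ}. Every connected finite type Coxeter graph has a folding of the second kind, so we recover Deligne's theorem for Coxeter arrangements.

\begin{corollary}[\cite{De}]
For every finite Coxeter group, $\hreg/W_\Delta$ is a $K(\Br_\Delta,1)$.
\end{corollary}

\end{document}
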